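\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\crossings}{cr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cut}{cut}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{rmk}{Remark}

\title[Total Positivity for Pfaffians]{Total Positivity for Pfaffians:\\ a Lee--Yang Theorem and the Limits of Planar Networks}
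\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A15, 15B48; Secondary 05C70, 32A60, 60G55, 68Q17, 70F10}
\keywords{Pfaffian positivity, total positivity, half-plane property, Wick's rule, central limit theorem, planar networks, coNP-completeness}

\begin{document}

\begin{abstract}
We characterize the real skew-symmetric matrices $A$ whose principal Pfaffians are all nonnegative.
This property is equivalent to a sign condition on the flux of a vector across the cuts of the index set, and also to the nonvanishing of $\sum_S \mathrm{Pf}(A(S))z^S$ when every $z_i$ has positive real part.
The first criterion gives a short proof that Moulton's Pfaffian is positive.
The second gives a Lee--Yang theorem for every spin system obeying Wick's rule, and a central limit theorem with a Berry--Esseen rate for the associated Pfaffian point processes.
Two other basic facts of total positivity have no Pfaffian analogue.
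For every $n\geq6$, an open set of matrices with positive principal Pfaffians does not arise from planar graphs, and recognizing Pfaffian positivity is coNP-complete.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real skew-symmetric $n\times n$ matrix, and let $A(S)$ be its principal submatrix indexed by $S\subseteq[n]$.
We call $A$ \emph{Pfaffian-nonnegative} if $\pf(A(S))\geq0$ for every $S$ of even size, and \emph{Pfaffian-positive} if all these inequalities are strict.
Such matrices come from planar graphs \cite{Speyer}.
Johnson \cite{Johnson} recently showed that they also come from convex kernels: one may take $A_{i,j}=f(x_j-x_i)$ for $i<j$, where $x_1<\ldots<x_n$ and $f$ is positive, nonincreasing, and convex.
Both results give sufficient conditions.
Here we give conditions that are necessary and sufficient.

For $u\in\bbR^n$ and $0\leq k\leq n$, define the \emph{flux} of $u$ across the $k$th cut by
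\[ Q_k(u)=\sum_{i\leq k<j}A_{i,j}u_iu_j. \]
If $f$ is a force law and the $u_i$ are signed masses at the points $x_i$, this is the total force on the first $k$ bodies.
We also collect the principal Pfaffians into the polynomial
\[ P_A(z)=\sum_{|S|\text{ even}}\pf(A(S))\,z^S,\qquad z^S=\prod_{i\in S}z_i. \]

\begin{theorem}[Characterization of Pfaffian Nonnegativity]
\label{thm:main}
For a real skew-symmetric matrix $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is Pfaffian-nonnegative.
\item[(b)] Whenever the first and last nonzero entries $u_p,u_q$ of a real vector $u$ have opposite signs, $Q_k(u)\leq0$ for some $p\leq k<q$.
\item[(c)] $P_A(z)\neq0$ whenever $\operatorname{Re}z_i>0$ for all $i$.
\end{enumerate}
\end{theorem}

We call (b) the \emph{flux criterion}. Condition (c) is known as the \emph{half-plane property}.

The half-plane property has consequences in probability.
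Let $X$ be a simple point process on an open interval, and write $X(B)$ for the number of its points in $B$.
Say that $X$ \emph{obeys Wick's rule} if, for all $x_1<\ldots<x_{2m}$,
\[ \bbE\prod_{k=1}^m(-1)^{X(x_{2k-1},x_{2k}]}=\pf\Bigl(\bbE(-1)^{X(x_i,x_j]}\Bigr)_{i<j}. \]
Examples include annihilating Brownian motions from a deterministic start \cite{TZ} and the real zeros of a power series with independent standard Gaussian coefficients \cite{MatsumotoShirai}.

\begin{theorem}[Central Limit Theorem]
\label{thm:clt}
Suppose that $X$ obeys Wick's rule and that $\bbE X(K)^2<\infty$ for compact $K$.
Let $\varphi$ be bounded and measurable with compact support, and suppose that $Y=\sum_{x\in X}\varphi(x)$ has positive variance.
Then
\[ \sup_{t\in\bbR}\left|\bbP\left(\frac{Y-\bbE Y}{\sqrt{\Var Y}}\leq t\right)-\Phi(t)\right|\leq\frac{C_0\sup|\varphi|}{\sqrt{\Var Y}}, \]
where $\Phi$ is the standard normal distribution function and $C_0$ is an absolute constant.
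\end{theorem}

Every totally nonnegative matrix comes from a planar network, and total positivity of an $n\times n$ matrix can be checked on $n^2$ minors \cite{Brenti,FZ}.
We show that both facts fail for Pfaffians.

\begin{theorem}[Failure of Planar Realization]
\label{thm:nonplanar}
For every $n\geq6$, there is a nonempty open set of Pfaffian-positive $n\times n$ matrices none of which is the matrix of a planar network (defined in Section~\ref{sec:planar}), of any size.
\end{theorem}

\begin{theorem}[Complexity]
\label{thm:hard}
Deciding whether a rational skew-symmetric matrix is Pfaffian-nonnegative is coNP-complete, and so is deciding whether it is Pfaffian-positive.
Moreover, none of the $2^{n-1}-1$ nontrivial defining inequalities follows from the others.
\end{theorem}

Positivity of Pfaffians entered celestial mechanics through Moulton's inverse problem for collinear central configurations \cite{Moulton}.
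Albouy and Moeckel \cite{AM} conjectured that the relevant Pfaffians never vanish.
Ferrario \cite{Ferrario} proved positivity in even orders up to $14$, and Johnson \cite{Johnson} proved the conjecture by a coefficientwise argument.

In combinatorics, Speyer \cite{Speyer} observed that planar graphs supply many Pfaffian-nonnegative matrices.
He asked for Pfaffian analogues of the classical results on totally nonnegative matrices.
Further constructions appear in \cite{Chang}.
Lam and Pylyavskyy \cite[Lemma~31]{LP} had found a $4\times4$ Pfaffian-nonnegative matrix that does not come from the directed networks of Stembridge \cite{Stembridge}.
Their obstruction is the pattern $A_{1,2},A_{2,3}>0=A_{1,3}$, which does occur for matchings in a path, so it does not apply to Speyer's model.
Lusztig's positivity for skew-symmetric matrices \cite{BCE} and the positivity attached to the ferromagnetic Ising model \cite{GP} are different notions, defined by determinantal inequalities.

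Our results answer Speyer's question for several of the classical theorems.
The flux criterion corresponds to the sign non-reversal criteria for $P$-matrices \cite{GN} and totally nonnegative matrices \cite{CKK}.
For matrices of planar networks, the half-plane property follows from the theorem of Heilmann and Lieb \cite{HL}.
For the totally nonnegative Grassmannian it is due to Purbhoo \cite{Purbhoo}, whose proof uses factorization into elementary matrices.
Theorem~\ref{thm:nonplanar} shows that the general case cannot be reduced to planar networks, and we derive it from the flux criterion instead.
Theorem~\ref{thm:clt} is a counterpart of Soshnikov's theorem for determinantal processes \cite{Soshnikov}.
Kargin \cite{Kargin} proved a central limit theorem for Pfaffian processes under hypotheses on the quaternion kernel.
Theorem~\ref{thm:hard} parallels Coxson's theorem for $P$-matrices \cite{Coxson}.

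\section{Operations Preserving Positivity}

We first record two ways of producing new Pfaffian-nonnegative matrices.
One increases the entries next to the diagonal, and the other is congruence by a totally nonnegative matrix.

We use the expansion
\[ \pf(A)=\sum_M(-1)^{\crossings(M)}\prod_{\substack{\{i,j\}\in M\\ i<j}}A_{i,j},\qquad \pf(\emptyset)=1, \]
where $M$ runs over the perfect matchings of $[n]$ and $\crossings(M)$ is the number of crossings.
Sets are called even or odd according to their size.
The following identities are standard; see \cite{Stembridge,IW}.

For even $n$, let $A^\#$ be the skew-symmetric matrix with entries $A^\#_{i,j}=(-1)^{i+j+1}\pf(A([n]\setminus\{i,j\}))$ for $i<j$. Then
\begin{equation}\label{eq:adj}
\frac{\partial\pf(A)}{\partial A_{i,j}}=A^\#_{i,j},\qquad AA^\#=-\pf(A)I.
\end{equation}
For skew-symmetric $A,C$ of even order $n$,
\begin{equation}\label{eq:sum}
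\pf(A+C)=\sum_{S\text{ even}}\epsilon(S)\pf(A(S))\pf(C([n]\setminus S)),\qquad \epsilon(S)=(-1)^{|S|/2+\sum_{i\in S}i}.
\end{equation}
For any $m\times n$ matrix $G$ and any even $S\subseteq[m]$,
\begin{equation}\label{eq:minor}
\pf\bigl((GAG^T)(S)\bigr)=\sum_{|T|=|S|}\det(G_{S,T})\pf(A(T)).
\end{equation}
In particular, $GAG^T$ is Pfaffian-nonnegative if $A$ is and all minors of $G$ are nonnegative.

For $i<j$, let $F_{i,j}=e_ie_j^T-e_je_i^T$. For $t\in\bbR^{n-1}$, put $A[t]=A+\sum_kt_kF_{k,k+1}$.

\begin{lemma}[Adding a Path]
\label{lem:path}
For every even $S$,
\[ \pf(A[t](S))=\sum_D\pf\Bigl(A\bigl(S\setminus\textstyle\bigcup D\bigr)\Bigr)\displaystyle\prod_{\{k,k+1\}\in D}t_k, \]
where $D$ runs over all sets of disjoint pairs $\{k,k+1\}\subseteq S$.
For $1\leq k<n$, the flux of $u$ across the $k$th cut for $A[t]$ is $Q_k(u)+t_ku_ku_{k+1}$.
\end{lemma}

\begin{proof}
A pair $\{k,k+1\}$ crosses no other pair, so the first formula follows by multiplying out the matching expansion.
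The second assertion holds because only the $k$th cut separates $k$ from $k+1$.
\end{proof}

\begin{lemma}[Density]
\label{lem:density}
Every Pfaffian-nonnegative matrix is a limit of Pfaffian-positive matrices.
\end{lemma}

\begin{proof}
For $0<q<1$, let $B=A[(q,\ldots,q)]$ and $G_{i,j}=q^{(i-j)^2}$.
All minors of $G$ are positive, since $G$ is obtained from the Vandermonde matrix $(q^{-2ij})$ by positive scalings of rows and columns.
Lemma~\ref{lem:path} gives $\pf(B([2m]))\geq q^m$ whenever $2m\leq n$.
Hence $GBG^T$ is Pfaffian-positive by \eqref{eq:minor}, and it tends to $A$ as $q\to0$.
\end{proof}

\section{The Flux Criterion}

The flux detects kernel vectors. Indeed, $Q_0(u)=Q_n(u)=0$ and
\begin{equation}\label{eq:increment}
Q_k(u)-Q_{k-1}(u)=u_k(Au)_k.
\end{equation}
If $u$ alternates in sign and its fluxes are positive, we can therefore put $u$ in the kernel by adding a path with positive weights.
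Both directions of the criterion come from this observation.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (a)$\Rightarrow$(b)]
Suppose that $u_pu_q<0$ and that $Q_k(u)>0$ for all $p\leq k<q$.
Divide $[n]$ into consecutive intervals $J_1,\ldots,J_m$ such that $u$ is not identically zero on any $J_r$, its nonzero entries on $J_r$ have a common sign $v_r\in\{\pm1\}$, and $v_{r+1}=-v_r$.
Since $u_pu_q<0$, the number $m$ is even.

Let $G_{r,i}=|u_i|$ for $i\in J_r$, and $G_{r,i}=0$ otherwise.
The rows of $G$ have disjoint supports in increasing order, so each minor of $G$ is the product of its diagonal entries.
Thus $B=GAG^T$ is Pfaffian-nonnegative.
For $1\leq r<m$, the flux of $v$ across the $r$th cut for $B$ is
\[ t_r=Q_{\max J_r}(u)>0. \]
By Lemma~\ref{lem:path}, every flux of $v$ for $B[t]$ is zero.
Then \eqref{eq:increment} gives $B[t]v=0$.
The same lemma gives $\pf(B[t])\geq t_1t_3\cdots t_{m-1}>0$, a contradiction.
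\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (b)$\Rightarrow$(a)]
Condition (b) passes to principal submatrices, as one sees by extending vectors by zeros.
If (a) fails, we may therefore assume that $n$ is even, that $\pf(A)<0$, and that all proper principal Pfaffians are nonnegative.

By Lemma~\ref{lem:path}, $\pf(A[(\tau,\ldots,\tau)])$ is a monic polynomial in $\tau$ of degree $n/2$.
It is negative at $0$, so it has a root $\tau>0$.
Put $B=A[(\tau,\ldots,\tau)]$.
The lemma also shows that the proper principal Pfaffians of $B$ are nonnegative, and that they are positive on disjoint unions of consecutive pairs.

Let $u=-B^\#(e_1+e_n)$. Then $Bu=0$ by \eqref{eq:adj}, and
\[ (-1)^iu_i=\pf(B([n]\setminus\{1,i\}))+\pf(B([n]\setminus\{i,n\})), \]
where the first term is omitted for $i=1$ and the second for $i=n$.
The first term is positive for even $i$, and the second is positive for odd $i$.
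So $u$ strictly alternates in sign, and $u_1u_n<0$.
Every flux of $u$ for $B$ vanishes by \eqref{eq:increment}.
The fluxes for $A$ are therefore $Q_k(u)=-\tau u_ku_{k+1}>0$ for $1\leq k<n$, contrary to (b).
\end{proof}

As an illustration, we recover the positivity of Moulton's Pfaffian, first proved in \cite{Johnson}.

\begin{example}
Suppose that $A_{i,j}=\sum_{[i,j]\subseteq[r,s]}a_{[r,s]}$ for $i<j$, with all $a_{[r,s]}\geq0$.
Matrices of positive, nonincreasing, convex kernels have this form \cite[Lemmas~2.1 and~3.4]{Johnson}.
With $U_k=u_1+\ldots+u_k$, we have
\[ Q_k(u)=-\sum_{r\leq k<s}a_{[r,s]}(U_k-U_{r-1})(U_k-U_s). \]
If the first and last nonzero entries satisfy $u_p>0>u_q$, then the maximum of $U_0,\ldots,U_n$ is attained at some $p\leq k<q$, and there $Q_k(u)\leq0$.
Replacing $u$ by $-u$ handles the other case, so $A$ is Pfaffian-nonnegative.

For the Newtonian kernel $f(r)=r^{-2}$, every $a_{[r,s]}$ is positive.
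The coefficients $a_{[k,k+1]}$ contribute a path, so for even $n$ Lemma~\ref{lem:path} gives $\pf(A)\geq a_{[1,2]}a_{[3,4]}\cdots a_{[n-1,n]}>0$.
\end{example}

\section{The Half-Plane Property}

To locate the zeros of $P_A$, we study the real polynomial
\[ p(y)=P_A(\sqrt{-1}\,y)=\sum_{S\text{ even}}(-1)^{|S|/2}\pf(A(S))\,y^S. \]
Each real zero of $p$ will produce a vector whose fluxes are squares.
The flux criterion then determines the signs of the partial derivatives of $p$ at that zero.

We use Br\"and\'en's criterion \cite[Theorem~5.6]{Branden}.
A nonzero real polynomial $p$ of degree at most one in each variable has no zero with all $\operatorname{Im}y_i>0$ if and only if
\[ \Delta_{j,l}=\partial_jp\,\partial_lp-p\,\partial_j\partial_lp\geq0\quad\text{on }\bbR^n\text{ for all }j\neq l. \]

\begin{lemma}[Adjacent Derivatives]
\label{lem:adjacent}
Let $n\geq2$ be even and let $A$ be Pfaffian-positive.
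If $y\in\bbR^n$ has nonzero coordinates and $p(y)=0$, then $\partial_kp(y)\,\partial_{k+1}p(y)\geq0$ for $1\leq k<n$.
\end{lemma}

\begin{proof}
Regard the entries above the diagonal as weights on the chords between $n$ points of a circle.
Crossings are invariant under rotation, so rotating the labels preserves the principal Pfaffians and rotates the variables of $p$.
It is therefore enough to prove that $\partial_1p(y)\,\partial_np(y)\geq0$.

Let $C$ be the skew-symmetric matrix with $C_{i,j}=(-1)^{i+j+1}$ for $i<j$.
A skew-symmetric matrix of even order with ones above the diagonal has Pfaffian $1$, so $\pf(C(T))=\epsilon(T)$ for even $T$.
Also $\epsilon(S)\epsilon([n]\setminus S)=1$.
With $D=\diag(y)$, equation \eqref{eq:sum} gives
\[ p(y)=\pf(M),\qquad M=C-DAD. \]

For $w\in\bbR^n$ and $0\leq k\leq n$, put
\[ s_k(w)=\frac12\Bigl(\sum_{j\leq k}(-1)^{k-j}w_j-\sum_{j>k}(-1)^{k-j}w_j\Bigr). \]
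Directly from this definition,
\begin{equation}\label{eq:s}
w_k=s_k(w)+s_{k-1}(w),\qquad (Cw)_k=s_k(w)-s_{k-1}(w),\qquad s_n(w)=-s_0(w).
\end{equation}

The kernel of $M$ has positive even dimension.
If this dimension is at least four, then $M^\#=0$ and all first derivatives of $p$ vanish at $y$.
Otherwise choose a basis $w,w'$ of the kernel with $s_0(w)=0$.
The columns of the skew-symmetric matrix $M^\#$ lie in the kernel, so $M^\#=c(ww'^T-w'w^T)$ for some real $c$.
By \eqref{eq:adj},
\[ \partial_kp=c\,w^T(\partial_kM)w'=c\bigl(w'_k(ADw)_k-w_k(ADw')_k\bigr). \]
Since $DADw=Cw$ and $DADw'=Cw'$, this becomes
\[ y_k\,\partial_kp=c\bigl(w'_k(Cw)_k-w_k(Cw')_k\bigr). \]
From $s_0(w)=s_n(w)=0$ and \eqref{eq:s} we get $(Cw)_1=w_1$ and $(Cw)_n=-w_n$.
Applying \eqref{eq:s} to $w'$ then gives
\[ y_1\,\partial_1p=2c\,s_0(w')\,w_1,\qquad y_n\,\partial_np=2c\,s_0(w')\,w_n. \]
Put $u=Dw$. Then
\[ y_1^2y_n^2\,\partial_1p\,\partial_np=\bigl(2c\,s_0(w')\bigr)^2u_1u_n, \]
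and it remains to show that $u_1u_n\geq0$.

We have $u_k(Au)_k=w_k(Cw)_k=s_k(w)^2-s_{k-1}(w)^2$, so \eqref{eq:increment} gives
\[ Q_k(u)=s_k(w)^2. \]
Suppose that $u_1u_n<0$.
For small $\delta>0$, the matrix $A-\delta F_{1,n}$ is still Pfaffian-positive.
Its fluxes at $u$ are $s_k(w)^2-\delta u_1u_n>0$ for $1\leq k<n$, which contradicts the flux criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (a)$\Leftrightarrow$(c)]
Assume (a).
Adjoining a zero row and column does not change $P_A$, so we may take $n$ even.
By Hurwitz's theorem, a nonzero coefficientwise limit of multiaffine polynomials with the half-plane property again has it.
Since $P_A(0)=1$, Lemma~\ref{lem:density} allows us to assume that $A$ is Pfaffian-positive.

Fix $j$ and write $p=p_0+y_jp_1$, where $p_0$ and $p_1$ are nonzero polynomials in the other variables.
For $l\neq j$, the polynomial $\Delta_{j,l}$ does not involve $y_j$, and it is nonzero because $\Delta_{j,l}(0)=|A_{j,l}|$.
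Choose real numbers $(y_l)_{l\neq j}$ at which
\[ p_0\,p_1\prod_{l\neq j}y_l\,\Delta_{j,l}\neq0, \]
and set $y_j=-p_0/p_1$.
Then $p(y)=0$, all coordinates of $y$ are nonzero, and $\partial_jp(y)\,\partial_lp(y)=\Delta_{j,l}(y)\neq0$ for all $l\neq j$.
Thus no partial derivative vanishes at $y$.
By Lemma~\ref{lem:adjacent} they all have the same sign, so $\Delta_{j,l}(y)>0$.

The permitted choices are dense, so $\Delta_{j,l}\geq0$ everywhere.
By Br\"and\'en's criterion, $p$ has no zero with all $\operatorname{Im}y_i>0$.
Since $P_A(z)=p(\sqrt{-1}\,z)$, this is (c).

Conversely, assume (c).
As $P_A(0)=1$, the polynomial $P_A$ is positive on the open positive orthant and nonnegative on its closure.
For an even set $S$, put $z_i=\tau$ on $S$ and $z_i=0$ elsewhere.
Dividing by $\tau^{|S|}$ and letting $\tau\to\infty$ gives $\pf(A(S))\geq0$.
\end{proof}

Setting all variables equal gives the following consequence, which applies in particular to convex kernels.

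\begin{cor}[Real Roots]
If $A$ is Pfaffian-nonnegative, then every root of $\sum_{S\text{ even}}\pf(A(S))\,t^{|S|/2}$ is real and negative.
\end{cor}

\begin{proof}
The even polynomial $P_A(z,\ldots,z)$ vanishes neither at $0$ nor where $\operatorname{Re}z\neq0$.
\end{proof}

\section{Spinors and Wick's Rule}

We now remove the normalization $\pf(\emptyset)=1$ and interpret nonnegative Pfaffians as probabilities.
The link with spin systems is a Fourier transform, which is a form of Kramers--Wannier duality \cite{KW}.

Let $n\geq2$. For a real function $Z$ on the even subsets of $[n]$ and odd sets $T,T'$, put
\[ L_Z(T,T')=\sum_{i\in T\sd T'}(-1)^{|(T\sd T')\cap[i-1]|}\,Z(T\sd\{i\})\,Z(T'\sd\{i\}). \]
We call a nonzero $Z$ a \emph{pure spinor} if $L_Z=0$.
The principal Pfaffians of a skew-symmetric matrix form a pure spinor \cite{DW}.
Conversely, for $s=\min S$, the equation $L_Z(\{s\},S\setminus\{s\})=0$ is the first-row expansion of a Pfaffian.
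A pure spinor with $Z(\emptyset)\neq0$ therefore has the form $Z(S)=Z(\emptyset)\pf(A(S))$.

For $\sigma\in\{\pm1\}^n$, let
\[ W(\sigma)=\{k\in[n]:\sigma_k\neq\sigma_{k+1}\},\qquad \sigma_{n+1}=\sigma_1, \]
be its set of \emph{walls}.
Every even set is the set of walls of exactly one pair $\pm\sigma$.
So we may define a function $\widehat Z$ on even sets by
\[ \widehat Z(W(\sigma))=\sum_{R\text{ even}}Z(R)\,\sigma^R. \]

\begin{lemma}[Duality]
\label{lem:duality}
$Z$ is a pure spinor if and only if $\widehat Z$ is.
\end{lemma}

\begin{proof}
Fix $\sigma,\tau\in\{\pm1\}^n$.
Let $\sigma^{(i)}$ be $\sigma$ with its first $i$ signs reversed, and put
\[ g_i=\widehat Z(W(\sigma^{(i)}))\,\widehat Z(W(\tau^{(i)}))=\sum_{R,R'}(-1)^{|(R\sd R')\cap[i]|}Z(R)Z(R')\sigma^R\tau^{R'}. \]
Only the terms with $i\in R\sd R'$ survive in $g_{i-1}-g_i$.
Substituting $T=R\sd\{i\}$ and $T'=R'\sd\{i\}$, and then using $g_0=g_n$, we find
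\[ \sum_{T,T'}L_Z(T,T')\sigma^T\tau^{T'}=\frac12\sum_{i=1}^n\sigma_i\tau_i(g_{i-1}-g_i)=\sum_{i=1}^n\frac{\sigma_{i+1}\tau_{i+1}-\sigma_i\tau_i}2\,g_i. \]
The coefficient of $g_i$ on the right vanishes unless $i\in W(\sigma)\sd W(\tau)$, and along this set it alternates between $1$ and $-1$.
Moreover, $W(\sigma^{(i)})=W(\sigma)\sd\{n\}\sd\{i\}$.
The right side is therefore
\[ \pm L_{\widehat Z}\bigl(W(\sigma)\sd\{n\},\,W(\tau)\sd\{n\}\bigr). \]
Every pair of odd sets occurs here as $\sigma$ and $\tau$ vary.
By uniqueness of Fourier expansions, $L_Z=0$ if and only if $L_{\widehat Z}=0$.
\end{proof}

A random vector $\sigma\in\{\pm1\}^n$ \emph{obeys Wick's rule} if $\bbE\sigma^R=\pf(M(R))$ for all even $R$, where $M$ is skew-symmetric with $M_{i,j}=\bbE\sigma_i\sigma_j$ for $i<j$.
No sign condition is placed on the correlations, and no underlying graph is assumed.

\begin{theorem}[Lee--Yang Theorem for Wick's Rule]
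\label{thm:wick}
\leavevmode
\begin{enumerate}
\item[(i)] A random vector $\sigma$ obeys Wick's rule if and only if the law of $W(\sigma)$ is a pure spinor.
\item[(ii)] In that case $\bbE z^{W(\sigma)}\neq0$ whenever $\operatorname{Re}z_i>0$ for all $i$.
Equivalently, $\sum_SZ(S)z^S$ has the half-plane property for every nonnegative pure spinor $Z$.
\item[(iii)] The nonnegative pure spinors of total mass $1$ form a closed topological ball of dimension $\binom n2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z(R)=\bbE\sigma^R$, so that $Z(\emptyset)=1$.
For each fixed $\tau\in\{\pm1\}^n$,
\[ \widehat Z(W(\tau))=\bbE\sum_{R\text{ even}}\sigma^R\tau^R=2^{n-1}\,\bbP\bigl(W(\sigma)=W(\tau)\bigr). \]
Thus (i) follows from Lemma~\ref{lem:duality}.

For (ii), let $0\leq\theta<1$ and multiply the $\sigma_i$ by independent signs of mean $\sqrt\theta$, chosen independently of $\sigma$.
The new vector obeys Wick's rule with matrix $\theta M$, and it takes every value with positive probability.
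By (i), the law of its walls is proportional to the principal Pfaffians of a Pfaffian-positive matrix.
Its generating polynomial has the half-plane property by Theorem~\ref{thm:main}.
Now let $\theta\to1$ and apply Hurwitz's theorem.
The two forms of (ii) agree because every probability distribution on even sets is the law of some $W(\sigma)$.

For (iii), the Fourier transform identifies the space in question with
\[ \mathcal K=\{M: P_M(\tau)\geq0\text{ for all }\tau\in\{\pm1\}^n\}, \]
the set of correlation matrices of vectors obeying Wick's rule.
This is a compact subset of $\bbR^{\binom n2}$.
The preceding paragraph shows that $\theta\mathcal K$ lies in the interior of $\mathcal K$ for $0\leq\theta<1$.
Each ray from the origin therefore meets $\partial\mathcal K$ exactly once.
Radial projection is a continuous bijection from $\partial\mathcal K$ to the unit sphere, hence a homeomorphism, and it extends radially to $\mathcal K$.
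\end{proof}

\begin{rmk}
The maximal minors of a full-rank $2k\times n$ matrix, extended by zero to the other even sets, form a pure spinor by the Pl\"ucker relations.
So (ii) extends Purbhoo's half-plane property for totally nonnegative Grassmannians.
Part (iii) is the analogue of the ball theorem of Galashin, Karp, and Lam \cite{GKL}, from whom we take the idea of contracting the space into its interior.
\end{rmk}

To pass from zeros to normal approximation, we use a theorem of Michelen and Sahasrabudhe \cite{MS}.
Let $N$ be a random variable with finitely many nonnegative integer values and positive variance.
If every root $\zeta$ of $\bbE\zeta^N$ satisfies $|\arg\zeta|\geq\delta$, then the distribution function of the standardization of $N$ differs from $\Phi$ by $O(1/(\delta\sqrt{\Var N}))$, uniformly and with an absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Normalize so that $\sup|\varphi|=1$.
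First take points $x_1<\ldots<x_n$ and rational numbers $\varphi_k\in[-1,1]$ with common denominator $q\geq1$.
The spins $\sigma_i=(-1)^{X(x_1,x_i]}$ obey Wick's rule, and $k<n$ is a wall exactly when $X(x_k,x_{k+1}]$ is odd.
Let
\[ Y'=\sum_{k\in W(\sigma),\ k<n}\varphi_k. \]
If $\zeta\neq0$ and $|\arg\zeta|<\pi/(2q)$, then the numbers $z_k=\zeta^{q\varphi_k}$ for $k<n$ and $z_n=1$ have positive real part.
Hence $\bbE\zeta^{qY'}\neq0$ by Theorem~\ref{thm:wick}.
Apply the quoted theorem to $qY'$ minus its least possible value, with $\delta=\pi/(2q)$.
The factors of $q$ cancel, and we obtain the bound $C_0/\sqrt{\Var Y'}$ for $Y'$.

Since $\Phi$ is continuous, this bound passes to $L^2$ limits of positive variance.
Choose a compact interval $[a,b]$ in the domain of $X$ such that $(a,b]$ contains the support of $\varphi$.
Suppose first that $\varphi$ is a step function with rational values on intervals of the form $(s,t]$.
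Take grids from $a$ to $b$ that contain its breakpoints and have mesh tending to zero, and let $\varphi_k=\varphi(x_{k+1})$.
Because $X$ is simple, almost surely $Y'=Y$ for all sufficiently fine grids.
Since $|Y'|\leq X([a,b])$, we get $Y'\to Y$ in $L^2$.

A general $\varphi$ is a limit of such step functions, bounded by $1$, in $L^1$ of the finite measure $\bbE X$ on $(a,b]$.
The corresponding sums converge to $Y$ in $L^1$.
They are dominated by $X([a,b])$, so they also converge in $L^2$.
\end{proof}

\section{Planar Networks}
\label{sec:planar}

We turn to the classical statements that do not carry over.
Planarity forces a quadratic inequality on six boundary vertices, and we exhibit a Pfaffian-nonnegative matrix that violates it.

A \emph{planar network} is a finite graph $G$ with positive edge weights, embedded in a closed disk, with vertices $1,\ldots,n$ in cyclic order on the boundary and all other vertices in the interior.
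For $S\subseteq[n]$, let $Z_G(S)$ be the total weight of the matchings that cover exactly the interior vertices and $S$.
Here the weight of a matching is the product of its edge weights.
Assume $Z_G(\emptyset)>0$.
The \emph{matrix of $G$} is the skew-symmetric matrix $A$ with $A_{i,j}=Z_G(\{i,j\})/Z_G(\emptyset)$ for $i<j$.
By \cite[Theorem~6]{Speyer},
\[ \pf(A(S))=Z_G(S)/Z_G(\emptyset). \]

The next proof uses superposition of matchings, as in Kuo's condensation method \cite{Kuo}.

\begin{lemma}[Six-Point Inequality]
\label{lem:six}
If $A$ is the matrix of a planar network and $n\geq6$, then
\[ \pf(A([6]))\leq\sum_{k=2}^4A_{k,k+1}\pf\bigl(A([6]\setminus\{k,k+1\})\bigr). \]
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be matchings counted by $Z_G(\emptyset)$ and $Z_G([6])$.
Their symmetric difference consists of cycles and three vertex-disjoint paths pairing the vertices $1,\ldots,6$.
By planarity, the pairing is one of
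\[ 12|34|56,\qquad 16|23|45,\qquad 14|23|56,\qquad 16|25|34,\qquad 12|36|45. \]
Each contains a pair $\{k,k+1\}$ with $k\in\{2,3,4\}$.
Take the least such $k$, and exchange the edges of $M$ and $M'$ along the path from $k$ to $k+1$.

The resulting matchings are counted by $Z_G(\{k,k+1\})$ and $Z_G([6]\setminus\{k,k+1\})$.
Their symmetric difference and the product of their weights are unchanged.
For fixed $k$, the operation is injective because a second exchange along the same path undoes it.
Summing and dividing by $Z_G(\emptyset)^2$ proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonplanar}]
Consider
\[ A=\begin{pmatrix}
0&1&0&1&2&1\\
-1&0&0&1&1&1\\
0&0&0&2&2&1\\
-1&-1&-2&0&0&0\\
-2&-1&-2&0&0&1\\
-1&-1&-1&0&-1&0
\end{pmatrix}. \]
Its entries above the diagonal are nonnegative.
Its Pfaffians $A_{i,j}A_{k,l}-A_{i,k}A_{j,l}+A_{i,l}A_{j,k}$ of order four are as follows.
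\[ \begin{array}{c|cccccccc}
S&1234&1235&1236&1245&1246&1256&1345&1346\\ \hline
\pf(A(S))&2&2&1&1&0&0&2&1
\end{array} \]
\[ \begin{array}{c|ccccccc}
S&1356&1456&2345&2346&2356&2456&3456\\ \hline
\pf(A(S))&0&1&0&1&1&1&2
\end{array} \]
Expansion along the first row gives $\pf(A)=2-0+1-2+0=1$.
So $A$ is Pfaffian-nonnegative.

Since $A_{2,3}=A_{4,5}=\pf(A(\{1,2,5,6\}))=0$, the inequality of Lemma~\ref{lem:six} would read $1\leq0$.
Extend $A$ by zeros to order $n$.
The inequality fails throughout an open neighborhood of the extended matrix.
By Lemma~\ref{lem:density}, this neighborhood meets the open set of Pfaffian-positive matrices.
\end{proof}

\section{Independence and Complexity}

We first construct a matrix with just one vanishing principal Pfaffian.
Doubling its indices produces exponentially many vanishing Pfaffians, and a small perturbation lets their signs encode the cuts of a graph.

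We need two identities of Johnson \cite[Lemmas~3.1 and~6.1]{Johnson}, for skew-symmetric matrices of order $2m$.
First, if rows $i$ and $i+1$ of $A$ agree outside columns $i,i+1$, then
\begin{equation}\label{eq:twin}
\pf(A)=A_{i,i+1}\pf(A([2m]\setminus\{i,i+1\})).
\end{equation}
Second, if $A_{i,j}=c-(x_j-x_i)$ for $i<j$, where the real numbers $x_i$ need not be ordered, then
\begin{equation}\label{eq:affine}
\pf(A)=c^{m-1}\Bigl(c-\sum_{k=1}^m(x_{2k}-x_{2k-1})\Bigr).
\end{equation}

\begin{prop}[One Exceptional Pfaffian]
\label{prop:one}
Let $S\subseteq[n]$ be even and nonempty.
There is an integer skew-symmetric matrix $B$ with $\pf(B(S))=0$ and $\pf(B(T))\geq1$ for all even $T\neq S$.
There is also a real skew-symmetric matrix whose Pfaffian on $S$ is negative and whose Pfaffians on all other even sets are positive.
\end{prop}

\begin{proof}
For $T=\{t_1<\ldots<t_{2m}\}$, let $\Gamma(T)=\bigcup_k\{t_{2k-1},\ldots,t_{2k}-1\}$.
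This subset of $[n-1]$ determines $T$.
Put $\ell=|\Gamma(S)|\geq1$.
Choose $x$ with $x_{g+1}-x_g=1$ for $g\in\Gamma(S)$ and $x_{g+1}-x_g=-1$ otherwise.
Let $B_{i,j}=c-(x_j-x_i)$ for $i<j$.
For nonempty even $T$, equation \eqref{eq:affine} gives
\[ \pf(B(T))=c^{|T|/2-1}\bigl(c-\ell+|\Gamma(T)\sd\Gamma(S)|\bigr). \]
Take $c=\ell$ for the first assertion and $c=\ell-\frac12$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The last assertion is contained in Proposition~\ref{prop:one}.
Both problems belong to coNP, because a single Pfaffian can be evaluated in polynomial time by elimination.

For hardness, let $H$ be a simple graph on $[N]$ and let $1\leq K\leq\binom N2$ be an integer.
For $\sigma\in\{0,1\}^N$, let $\cut(\sigma)$ be the number of edges $gh$ with $\sigma_g\neq\sigma_h$.
Deciding whether $\cut(\sigma)\geq K$ for some $\sigma$ is NP-complete \cite{GJS}.
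After adding an isolated vertex if necessary, we may assume that $N$ is even.

Let $B$ be the integer matrix constructed in Proposition~\ref{prop:one} for $n=N$ and $S=[N]$.
Its entries have absolute value at most $N/2+1$, and $|B^\#_{g,h}|\geq1$ for $g<h$.
Order $[N]\times\{0,1\}$ lexicographically, and define a skew-symmetric matrix $A^0$ on this set by
\[ A^0_{(g,0),(g,1)}=1,\qquad A^0_{(g,s),(h,t)}=B_{g,h}\quad(g<h). \]
For an even subset $S$, let $o(S)$ be the set of $g$ for which exactly one of $(g,0),(g,1)$ belongs to $S$.
Repeated use of \eqref{eq:twin} gives
\[ \pf(A^0(S))=\pf(B(o(S))). \]
This is zero on the transversals $S_\sigma=\{(g,\sigma_g):g\in[N]\}$, and at least $1$ on all other even sets.

For $g<h$ and $s,t\in\{0,1\}$, put
\[ \phi_{g,h}(s,t)=\bigl(K-\tfrac12\bigr)\mathbf 1[(g,h)=(1,2)]-\mathbf 1[gh\in E(H),\ s\neq t]. \]
Let $V$ be the skew-symmetric matrix with
\[ V_{(g,0),(g,1)}=0,\qquad V_{(g,s),(h,t)}=\phi_{g,h}(s,t)/B^\#_{g,h}\quad(g<h), \]
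and let $A=A^0+\eta V$.
By \eqref{eq:adj}, the coefficient of $\eta$ in $\pf(A(S_\sigma))$ is
\[ \sum_{g<h}\phi_{g,h}(\sigma_g,\sigma_h)=K-\tfrac12-\cut(\sigma). \]

All entries of $A^0$ and $V$ have absolute value at most $N^2$.
A principal Pfaffian of $A$ is a sum over at most $(2N)^N$ matchings.
As a polynomial in $\eta$, its coefficients therefore have absolute values summing to at most $R=(4N^3)^N$.
Set $\eta=1/(4R)$.
Then $A$ is a rational matrix computable in polynomial time.

If an even set $S$ is not a transversal, then $\pf(A(S))\geq1-\eta R>0$.
For a transversal,
\[ \Bigl|\pf(A(S_\sigma))-\eta\bigl(K-\tfrac12-\cut(\sigma)\bigr)\Bigr|\leq\eta^2R=\frac\eta4, \]
so its Pfaffian has the sign of the half-integer $K-\frac12-\cut(\sigma)$.
Thus $A$ is Pfaffian-positive if every cut has fewer than $K$ edges, and $A$ has a negative principal Pfaffian otherwise.
This proves that both problems are coNP-hard.
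\end{proof}

\section{Further Directions}

Theorem~\ref{thm:nonplanar} separates two problems that coincide for determinants.
We have characterized the Pfaffian-nonnegative matrices, but we have not characterized the smaller class that comes from planar networks.
The proof of Lemma~\ref{lem:six} gives a necessary inequality from any collection of pairs that meets every noncrossing pairing.

\begin{question}
Is the set of $n\times n$ matrices of planar networks closed and semialgebraic?
Can each of them be realized by a network whose size is bounded in terms of $n$?
\end{question}

Fixing which Pl\"ucker coordinates vanish divides the totally nonnegative Grassmannian into cells \cite{Postnikov}.
The ball in Theorem~\ref{thm:wick} is divided in the same way by the vanishing of spinor coordinates.
The proof of Theorem~\ref{thm:hard} suggests that these strata may be much more complicated.

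\begin{question}
Which singularities and homotopy types occur for the sets of nonnegative pure spinors with a prescribed support?
\end{question}

\begin{thebibliography}{BCE24}

\bibitem[AM00]{AM} A.~Albouy and R.~Moeckel, \emph{The inverse problem for collinear central configurations}, Celestial Mech. Dynam. Astronom. \textbf{77} (2000), 77--91.

\bibitem[BCE24]{BCE} J.~Boretsky, V.~Calvo Cortes, and Y.~El Maazouz, \emph{Totally positive skew-symmetric matrices}, preprint, 2024.

\bibitem[Br\"a07]{Branden} P.~Br\"and\'en, \emph{Polynomials with the half-plane property and matroid theory}, Adv. Math. \textbf{216} (2007), 302--320.

\bibitem[Bre95]{Brenti} F.~Brenti, \emph{Combinatorics and total positivity}, J. Combin. Theory Ser. A \textbf{71} (1995), 175--218.

\bibitem[Cha26]{Chang} J.-H. Chang, \emph{Constructions of totally non-negative Pfaffian}, arXiv:2601.06892.

\bibitem[CKK21]{CKK} P.~N. Choudhury, M.~R. Kannan, and A.~Khare, \emph{Sign non-reversal property for totally non-negative and totally positive matrices, and testing total positivity of their interval hull}, Bull. Lond. Math. Soc. \textbf{53} (2021), 981--990.

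\bibitem[Cox94]{Coxson} G.~E. Coxson, \emph{The $P$-matrix problem is co-NP-complete}, Math. Programming \textbf{64} (1994), 173--178.

\bibitem[DW95]{DW} A.~W.~M. Dress and W.~Wenzel, \emph{A simple proof of an identity concerning Pfaffians of skew symmetric matrices}, Adv. Math. \textbf{112} (1995), 120--134.

\bibitem[Fer26]{Ferrario} D.~L. Ferrario, \emph{On certain Pfaffians connected with the inverse problem for collinear central configurations}, arXiv:2604.14827.

\bibitem[FZ00]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Total positivity: tests and parametrizations}, Math. Intelligencer \textbf{22} (2000), 23--33.

\bibitem[GJS76]{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. \textbf{1} (1976), 237--267.

\bibitem[GKL22]{GKL} P.~Galashin, S.~N. Karp, and T.~Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. \textbf{397} (2022), 108123.

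\bibitem[GN65]{GN} D.~Gale and H.~Nikaid\^o, \emph{The Jacobian matrix and global univalence of mappings}, Math. Ann. \textbf{159} (1965), 81--93.

\bibitem[GP20]{GP} P.~Galashin and P.~Pylyavskyy, \emph{Ising model and the positive orthogonal Grassmannian}, Duke Math. J. \textbf{169} (2020), 1877--1942.

\bibitem[HL72]{HL} O.~J. Heilmann and E.~H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem[IW95]{IW} M.~Ishikawa and M.~Wakayama, \emph{Minor summation formula of Pfaffians}, Linear Multilinear Algebra \textbf{39} (1995), 285--305.

\bibitem[Joh26]{Johnson} W.~Johnson, \emph{Pfaffian positivity for convex kernels and optimal matching bounds}, arXiv:2610.24371.

\bibitem[Kar14]{Kargin} V.~Kargin, \emph{On Pfaffian random point fields}, J. Stat. Phys. \textbf{154} (2014), 681--704.

\bibitem[Kuo04]{Kuo} E.~H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. \textbf{319} (2004), 29--57.

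\bibitem[KW41]{KW} H.~A. Kramers and G.~H. Wannier, \emph{Statistics of the two-dimensional ferromagnet. Part I}, Phys. Rev. \textbf{60} (1941), 252--262.

\bibitem[LP08]{LP} T.~Lam and P.~Pylyavskyy, \emph{Temperley--Lieb pfaffinants and Schur $Q$-positivity conjectures}, Adv. Math. \textbf{218} (2008); arXiv:math/0612842.

\bibitem[Mou10]{Moulton} F.~R. Moulton, \emph{The straight line solutions of the problem of $n$ bodies}, Ann. of Math. (2) \textbf{12} (1910), 1--17.

\bibitem[MS13]{MatsumotoShirai} S.~Matsumoto and T.~Shirai, \emph{Correlation functions for zeros of a Gaussian power series and Pfaffians}, Electron. J. Probab. \textbf{18} (2013), no.~49.

\bibitem[MS19]{MS} M.~Michelen and J.~Sahasrabudhe, \emph{Central limit theorems and the geometry of polynomials}, arXiv:1908.09020.

\bibitem[Pos06]{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

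\bibitem[Pur18]{Purbhoo} K.~Purbhoo, \emph{Total nonnegativity and stable polynomials}, Canad. Math. Bull. \textbf{61} (2018), 836--847.

\bibitem[Sos02]{Soshnikov} A.~Soshnikov, \emph{Gaussian limit for determinantal random point fields}, Ann. Probab. \textbf{30} (2002), 171--187.

\bibitem[Spe16]{Speyer} D.~E. Speyer, \emph{Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian}, Electron. J. Combin. \textbf{23} (2016); arXiv:1510.03501.

\bibitem[Ste90]{Stembridge} J.~R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem[TZ11]{TZ} R.~Tribe and O.~Zaboronski, \emph{Pfaffian formulae for one dimensional coalescing and annihilating systems}, Electron. J. Probab. \textbf{16} (2011), 2080--2103.

\end{thebibliography}

\end{document}
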